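\documentclass[12pt,letterpaper]{article}
\usepackage[margin=18mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\newcommand{\tO}{\widetilde O}
\newcommand{\U}{\mathcal U}
\newcommand{\Tp}{\mathcal T_p}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Repeated collisions and universal locking of orthodromic and antidromic impulses in a viscous axoplasm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small impulses of the viscous Heimburg--Jackson model are described by the NLSE with a weak loss $\gamma$. We determine the evolution of in-phase and out-of-phase pairs of such impulses, with proofs for the partial differential equation itself. The description holds through complete collisions and for almost the whole adiabatic lifetime. At first, both kinds of pair follow the same billiard trajectory. Afterwards they forget their initial separation and velocity. An out-of-phase pair locks onto an explicit expanding configuration, and an in-phase pair locks onto a cycle of collisions with a universal period. The existing Karpman--Solov'ev formulas for this problem miss these effects.

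\medskip\noindent\textbf{\textit{Keywords---}} Orthodromic-antidromic impulses; Soliton collisions; Damped NLSE; Adiabatic invariants.
\end{abstract}

\section{Introduction}

The outcome of a collision between nerve impulses is a basic test for theories of signal transmission. Tasaki observed annihilation \cite{Tas}, whereas Gonzalez-Perez et al.\ reported penetration in invertebrate axons \cite{GP}, as the soliton model of Heimburg and Jackson allows \cite{HJ}. To include the viscosity of the axoplasm, Pav\'on-Torres, Ag\"uero-Granados and Magui\~na-Palma \cite{PAM} reduced this model to a damped nonlinear Schr\"odinger equation (NLSE). They applied the perturbation theory of Karpman and Solov'ev \cite{KS} and obtained approximate formulas for the separation of in-phase and out-of-phase impulses. That calculation has no error estimate and assumes that the impulses do not overlap.

The same problem has a long history in optics. The undamped interaction was described in \cite{KS,Gor}, and the effect of loss was studied numerically and perturbatively in \cite{BD,DC,PD}. Formal Toda-chain models with external potentials or with gain and loss appear in \cite{GBS,GT}. The closest rigorous result is due to Holmer and Lin \cite{HL}, who justified the Karpman--Solov'ev equations for even and odd pairs, without loss and while the solitons remain far apart. Holmer, Perelman and Zworski treated two mKdV solitons in a slowly varying potential \cite{HPZ}. Koch and Tataru proved that multisolitons of the unperturbed NLSE are stable uniformly near multiple eigenvalues \cite{KT}. A universal separation law is known for the damped Klein--Gordon equation \cite{CMYZ}, whose solitons keep their size. We know of no such law, and of no proof valid through repeated collisions, for the damped NLSE.

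Our aim is to supply both. Let $\gamma$ be the loss rate, let $L=\log(1/\gamma)$, and let $q(t)$ be half the distance between the impulses. We take $q(0)$ of order $L$, so that loss and interaction compete, and follow the pair up to times of about $(1-\delta)L/4\gamma$, for any $\delta>0$. The solution stays close to an exact two-soliton profile (Theorem~\ref{t:main}). On the time scale $1/\gamma$, the quantity $q/L$ moves freely and bounces off the wall $e^{2\gamma t}$, for either phase (Theorem~\ref{t:bill}). Once $\gamma t$ exceeds a multiple of $\log L$, the initial data are forgotten. An out-of-phase pair then satisfies
\[
q(t)=e^{2\gamma t}\left[L-4\gamma t-\tfrac12\log(L-4\gamma t)+O(L^{-1/2})\right]
\]
(Theorem~\ref{t:odd}). An in-phase pair collides at intervals asymptotic to $T_*/(\gamma\sqrt{L-4\gamma t})$, where $T_*$ is an absolute constant (Theorem~\ref{t:even}).

Section 2 recalls the model and converts the loss into a weak trap. Section 3 controls the radiation and derives the equations of motion. Section 4 analyses the symmetric and antisymmetric cases and compares the results with \cite{PAM}. Section 5 contains the conclusions.

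\section{Soliton description of the nerve impulse}

\subsection{The membrane model and its envelope equation}

In the viscous Heimburg--Jackson model, the change $\varrho$ of the membrane density obeys
\[
\varrho_{tt}=\left[(c_0^2+b_1\varrho+b_2\varrho^2)\varrho_x\right]_x+b_3\varrho_{xxt}-b_4\varrho_{xxxx}.
\]
A formal multiple-scale expansion \cite{PAM} leads, in normalized variables, to
\begin{equation}\label{nls}
iA_t+\tfrac12A_{xx}+|A|^2A=-i\gamma A,\qquad \gamma>0 .
\end{equation}
As in \cite{PAM}, all results concern \eqref{nls}. The words orthodromic and antidromic refer to the two directions of motion in the frame of the envelope.

Fix $K\ge1$ and $0<\delta<1$. Put $\sigma=+1$ for in-phase impulses and $\sigma=-1$ for out-of-phase impulses. We consider
\begin{equation}\label{data}
A(x,0)=e^{iv_0(x-q_0)}\sech(x-q_0)+\sigma e^{-iv_0(x+q_0)}\sech(x+q_0)+r_0(x),
\end{equation}
where $r_0$ is a Schwartz function with $r_0(-x)=\sigma r_0(x)$ and
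\begin{equation}\label{hyp}
L\le q_0\le KL,\qquad |v_0|\le K\gamma L,\qquad \|r_0\|_{H^1}+\|xr_0\|\le K\gamma,\qquad \|A(0)\|^2=4 .
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm, and the last condition fixes the unit of amplitude. The solution is global, remains a Schwartz function and keeps the parity $\sigma$.

Throughout, $\gamma$ is sufficiently small. The positive constants $C,c,k$ depend only on $K$ and $\delta$, and may change from line to line. We write $\tO(a)$ for $O(L^ka)$. The symbol $o(1)$ refers to $\gamma\to0$, uniformly in the data and in time.

\subsection{Loss as a harmonic trap}

We use a lens transformation, a standard device for equations with time-dependent coefficients \cite{LZL,PTK}. Set
\begin{equation}\label{lens}
\theta=2\gamma t,\quad y=e^{-\theta}x,\quad \tau=\frac{1-e^{-2\theta}}{4\gamma},\quad A=e^{-\theta}e^{i\gamma x^2}w(y,\tau),\quad \Omega=2\gamma e^{2\theta}.
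\end{equation}
Then $d\theta/d\tau=\Omega$, and direct substitution turns \eqref{nls} into
\begin{equation}\label{trap}
w_\tau=X(w)-iWw,\qquad X(w)=i\left(\tfrac12w_{yy}+|w|^2w\right),\qquad W=\tfrac12\Omega^2y^2 .
\end{equation}
The parameter $\Omega$ compares the loss rate with the squared amplitude of the impulses, so adiabatic behaviour requires $\Omega\ll1$. We work on the interval where $\Omega\le\gamma^\delta$, that is,
\[
0\le t\le t_\delta=\frac{(1-\delta)L-\log2}{4\gamma}.
\]
On this interval $\tO(\Omega)=o(1)$.

Write $\langle f_1,f_2\rangle=\operatorname{Re}\int f_1\bar f_2$ and $\omega(f_1,f_2)=\langle if_1,f_2\rangle$, and put
\[
M=\int|w|^2,\qquad E=\frac12\int\left(|w_y|^2-|w|^4\right),\qquad V=\int y^2|w|^2 .
\]
Then $\nabla E=2iX$. Along \eqref{trap},
\begin{equation}\label{laws}
M=4,\qquad \frac{d}{d\theta}\left(E+\tfrac12\Omega^2V\right)=2\Omega^2V .
\end{equation}

\section{Adiabatic evolution of the pair of impulses}

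\subsection{Profiles valid through a collision}

We need the following standard facts \cite{ZS,FT,KT}. The unperturbed flow $w_\tau=X(w)$ preserves the spectrum of
\[
\mathcal L_w=i\sigma_3(\partial_y-U),\qquad U=\begin{pmatrix}0&w\\-\bar w&0\end{pmatrix},\qquad \sigma_3=\operatorname{diag}(1,-1).
\]
Let $\phi\sim(e^{-i\lambda y},0)$ at $-\infty$ and $\psi\sim(0,e^{i\lambda y})$ at $+\infty$ be the Jost solutions. Suppose that a Schwartz potential $w$ has simple eigenvalues $\lambda_1\ne\lambda_2$ in the upper half-plane, with $\phi(\lambda_j)=-c_j\psi(\lambda_j)$. The Darboux transformation then gives a Schwartz potential $\tilde w$ such that
\begin{equation}\label{darb}
w=\tilde w+2i(P_1)_{12},\qquad M(\tilde w)=M(w)-4\operatorname{Im}(\lambda_1+\lambda_2).
\end{equation}
The matrix $P=\lambda^2+P_1\lambda+P_0$ is determined by
\[
P(\lambda_j)\zeta_j=P(\bar\lambda_j)\zeta_j^\perp=0,\qquad \zeta_j=\tilde\phi(\lambda_j)+c_j\tilde\psi(\lambda_j),\qquad (a_1,a_2)^\perp=(-\bar a_2,\bar a_1).
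\]
It is a product of two factors $\lambda-\bar\lambda_j-(\lambda_j-\bar\lambda_j)\Pi_j$, where the $\Pi_j$ are orthogonal projections. The Jost solutions of $w$ are those of $\tilde w$ multiplied by $P/[(\lambda-\bar\lambda_1)(\lambda-\bar\lambda_2)]$. Two-solitons correspond to $\tilde w=0$.

The reflection $w\mapsto\sigma w(-y)$ acts on the data by $(\lambda_j,c_j)\mapsto(-\bar\lambda_j,\sigma/\bar c_j)$. For invariant data we can write $\lambda_{1,2}=\eta(i\mp\sqrt D)/2$ with $D$ real. Solving for $P_1$ with $\tilde w=0$ gives the classical two-soliton (see \cite{Gor}) in the form $p=e^{i\vartheta}\eta\,\U(\eta y)$, where
\begin{equation}\label{U}
\U=2\,\frac{g\,(m\,c_D+D\,m's_D)+ih\,(m's_D-m\,c_D)}{m^2+(1+D)g^2+\sigma s_D^2},\qquad h^2-Dg^2=\sigma .
\end{equation}
Here $g$ and $h$ are real, $c_D=\cos(\sqrt D\,y)$ and $s_D=\sin(\sqrt D\,y)/\sqrt D$. The function $m$ is $\cosh y$ for $\sigma=1$ and $\sinh y$ for $\sigma=-1$. Formula \eqref{U} is regular at the double eigenvalue $D=0$. The unperturbed flow fixes $\eta$ and $D$, and acts by
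\begin{equation}\label{free}
g_\tau=\eta^2h,\qquad h_\tau=\eta^2Dg,\qquad \vartheta_\tau=\eta^2(1-D)/2 .
\end{equation}
Moreover, $M(p)=4\eta$ and $E(p)=2\eta^3(D-\frac13)$. We define
\[
Y=\max\{\log2|g|,0\},\qquad v=h/g,\qquad q=e^\theta Y .
\]
For large $Y$, the profile $\U$ consists of two impulses at $y=\pm Y$ with velocities $\pm v$, and $D=v^2-4\sigma e^{-2Y}$. At $g=0$ they merge into one peak of height $2$. We call this a collision.

\begin{theorem}\label{t:main}
Assume \eqref{data} and \eqref{hyp}. For $0\le t\le t_\delta$ there are $C^1$ parameters $\vartheta,g,h,D$, with $Y\le CL$ and $|D|\le C\Omega^2L^2$, such that
\[
\left\|A(t)-e^{-\theta}e^{i\gamma x^2+i\vartheta}\,\U(e^{-\theta}x)\right\|\le C\,\Omega\,\|A(t)\| .
\]
They obey the equations of Proposition~\ref{p:red} below.
\end{theorem}

The proof is a continuity argument, completed in Section 4. Call $p$ \emph{admissible} if
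\[
|\eta-1|\le\Omega,\qquad |D|\le\Omega^2L^4,\qquad Y\le L^2 .
\]
Let $\Tp$ be the tangent space of the family at $p$. We fix a large constant $Y_0$ and use the coordinates $(\vartheta,\eta,Y,v)$ for $Y\ge Y_0$ and $(\vartheta,\eta,g,D)$ for $Y\le Y_0$. The second case occurs only for $\sigma=1$. Put $\rho=Y^ke^{-Y}+\Omega L^k$.

\begin{lemma}\label{l:geo}
Admissible profiles are bounded in $H^1$. Their coordinate derivatives of order at most two are $\tO(1)$ in $H^1\cap L^2(y^4dy)$. The space $\Tp$ has a basis $e_1=ip,e_2,e_3,e_4$, bounded in $L^2\cap L^\infty$, with the following properties.
\begin{itemize}
\item[(i)] The matrix $\omega(e_j,e_l)$ has a bounded inverse, $X(p)$ has bounded components, and $\|(y^2-Y^2)e_j\|\le C(1+Y)$.
\item[(ii)] $V(p)=4Y^2+O(1)$. In $L^2$, the function $iy^2p$ equals a tangent vector of size $\tO(1)$ plus $O(1)$.
\item[(iii)] For $Y\ge Y_0$ we have $e_2=\partial_Yp$ and
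\[
dV(e_2)=8Y+O(1),\qquad \omega(\partial_vp,e_2)=-2+O(\rho),\qquad \omega(\partial_\eta p,e_2)=O(\rho).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y\ge Y_0$. By symmetry we may take $g>0$ and $y\ge0$. Put $\xi=y-Y$ and $Q=\sech\xi$. The denominator in \eqref{U} is comparable to $e^{2y}+e^{2Y}$. Insert into \eqref{U} the relations
\[
m,m'=\tfrac12e^y+O(e^{-y}),\qquad |c_D-1|+|s_D-y|\le C|D|(1+y)^3e^{\sqrt{|D|}\,y}.
\]
This gives
\begin{equation}\label{exp}
\U=(1+iv(y-1))Q+O(e^{-Y}+|D|Y^k)\qquad\text{in }H^1(0,\infty).
\end{equation}
We have $\partial_YD=8\sigma e^{-2Y}$, $\partial_vD=2v$ and $v^2\le|D|+4e^{-2Y}$. Hence the same computation bounds the first derivatives of the error by $O(\rho)$ and its second derivatives by $\tO(1)$, also with fixed polynomial weights. Choose
\[
e_2=\partial_Yp,\qquad e_3=\partial_vp-(Y-1)ip,\qquad e_4=\partial_\eta p+Y\partial_Yp .
\]
Up to the factor $e^{i\vartheta}$ and weighted errors $O(\rho)$, the vectors $e_1,\dots,e_4$ equal $iQ$, $-Q'$, $i\xi Q$ and $(\xi Q)'$. Therefore $\omega(e_1,e_4)$ and $\omega(e_3,e_2)$ equal $-2+O(\rho)$, and the other independent entries are $O(\rho)$. The remaining claims follow from \eqref{free}, from $y^2=Y^2+2Y\xi+\xi^2$ and from $\int Q^2=2$. In (ii) the tangent vector is $Y^2e_1+2Ye_3$.

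For $Y\le Y_0$ the parameters lie in a compact set, and we take the coordinate vectors as the basis. Only the nondegeneracy of $\omega$ needs proof. On the family, $\omega(ip,\cdot)=-2\,d\eta$ and $\omega(X(p),\cdot)=\frac12dE$. A null vector of $\omega$ therefore satisfies $d\eta=dD=0$. Since $h\ne0$, it has the form $a_1ip+a_2X(p)$. Then $-2a_1d\eta+\frac12a_2dE=0$, which forces $a_1=a_2=0$.
\end{proof}

\subsection{Control of the radiation}

We measure the radiation by the mass that the eigenvalues do not carry. This idea, and the general form of part (c) below, come from Koch and Tataru \cite{KT}. We include a short proof for two eigenvalues. Define
\[
\widehat M=4\operatorname{Im}(\lambda_1+\lambda_2),\qquad \widehat E=\tfrac83\operatorname{Im}(\lambda_1^3+\lambda_2^3),\qquad \N=M-\widehat M .
\]
On two-solitons, $\widehat M=M$ and $\widehat E=E$.

\begin{lemma}\label{l:spec}
There is $r_*>0$ such that the following holds for every admissible $p$. If $\|w-p\|<r_*$, then $\mathcal L_w$ has exactly two eigenvalues, counted with multiplicity, in the disc $\Delta=\{|\lambda-i/2|<1/4\}$. On this ball $\widehat M$ and $\widehat E$ are smooth, with uniformly bounded derivatives of each order. Moreover:
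\begin{itemize}
\item[(a)] $\|(1+y^2)(\nabla I(w)-\nabla I(p))\|=\tO(\|w-p\|)$ for $I=\widehat M,\widehat E$.
\item[(b)] $\nabla\N(p)=0$ and $\nabla\widehat E(p)=\nabla E(p)$.
\item[(c)] If $\eps$ has parity $\sigma$, $\omega(\eps,\Tp)=0$ and $\|\eps\|<r_*$, then $c\|\eps\|^2\le\N(p+\eps)\le C\|\eps\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The Darboux matrix of $p$ is uniformly bounded. On $\partial\Delta$, the Wronskian $\prod_j(\lambda-\lambda_j)/(\lambda-\bar\lambda_j)$ of the Jost solutions is bounded away from zero. Hence the resolvent kernel of $\mathcal L_p$ on $\partial\Delta$ is $O(e^{-|y-y'|/4})$, and by continuity this includes $D=0$. The resolvent maps $L^2$ to $L^2\cap L^\infty$, so the Neumann series converges on a fixed $L^2$ ball. Here we may treat $w$ and $\bar w$ as independent complex variables. The Riesz projection $\mathcal P$ has rank two, and $\lambda_1^n+\lambda_2^n=\operatorname{tr}(\mathcal P\mathcal L_w^n)$ is bounded and analytic. Cauchy's estimates bound its derivatives.

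(a) Let $\mu=\exp(\frac18\max\{|y|-2L^2,0\})$. Suppose that $f\in L^2$ solves $(\mathcal L_w-\lambda)f=f_1$ with $\lambda\in\Delta$. The free resolvent gives
\[
\|\mu f\|_\infty\le C\|f\|+C\|w\|_{L^2(|y|>2L^2)}\|\mu f\|_\infty+C\|\mu f_1\|_\infty ,
\]
first for bounded truncations of $\mu$. The middle term can be absorbed when $r_*$ is small. Since $(\mathcal L_w-\lambda_1)(\mathcal L_w-\lambda_2)\mathcal P=0$, two applications give $\|\mu f\|_\infty\le C\|f\|$ on the range of $\mathcal P$. The gradient of $\operatorname{tr}(\mathcal P\mathcal L_w^n)$ consists of entries of the kernel of $n\mathcal P\mathcal L_w^{n-1}$ at $y'=y$. Thus $\mu$ times this gradient is bounded in $L^2$ on the complex ball, and Cauchy's estimate gives (a).

(b) Take $w=p+sf$, with $f$ a Schwartz function and $s$ small. By the trace formulas \cite{FT}, $M-\widehat M$ and $E-\widehat E$ are integrals of $\log(1+|R|^2)$ against polynomials, where $R$ is the reflection coefficient. Since $R=O(s)$ in the Schwartz space, both differences are $O(s^2)$.

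(c) Assume first that $D\ne0$ and that $f$ has parity $\sigma$. Let $p_s$ be the two-soliton with the same data $(\lambda_j,c_j)$ as $w=p+sf$. These data are smooth in $s$ and invariant under the reflection. Hence $p_s$ is a smooth curve in the family \eqref{U}. We claim that
\begin{equation}\label{lip}
\|w-p_s\|\le C\|\tilde w\|=C\,\N(w)^{1/2}.
\end{equation}

Let $P$ and $P^0$ be the Darboux matrices of $w$ and $p_s$. On $\Delta$ define the matrix $\Phi=(e^{i\lambda y}\tilde\phi,\,e^{-i\lambda y}\tilde\psi)$. Extend it to the conjugate disc by $\Phi(\bar\lambda)a^\perp=(\Phi(\lambda)a)^\perp$. By the Volterra equations, its diagonal entries are $1+O(\|\tilde w\|^2)$. Its off-diagonal entries are $O(n)$, where $n=e^{-|\cdot|/2}*|\tilde w|$.

At each $\lambda_j$ and $\bar\lambda_j$, the matrix $\Phi$ maps the kernel of $P^0$ to that of $P$. So $P\Phi(P^0)^{-1}$ is analytic in both discs. Outside the discs, $P(P^0)^{-1}=I+(P_1-P_1^0)/\lambda+O(\lambda^{-2})$ is analytic. For each $y$, these two functions solve a Riemann--Hilbert problem with jump
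\[
P^0\Phi(P^0)^{-1}=I+O(\|\tilde w\|).
\]
The Darboux equation $P^0_y=-i\lambda[\sigma_3,P^0]+UP^0$ shows that the off-diagonal entries of $P^0$ are $O(|p_s|+|\partial_yp_s|)$. Those of the jump are therefore $O\bigl(n+\|\tilde w\|(|p_s|+|\partial_yp_s|)\bigr)$. In the Neumann series for the solution, every off-diagonal term contains such a factor. By \eqref{darb}, the same pointwise bound holds for $w-\tilde w-p_s$. Taking $L^2$ norms proves \eqref{lip}.

Dividing \eqref{lip} by $s$ and letting $s\to0$ gives $\N''(p)(f,f)\ge c\operatorname{dist}(f,\Tp)^2$. By continuity this extends to $D=0$ and to all $f\in L^2$ of parity $\sigma$. If $\omega(\eps,\Tp)=0$, Lemma~\ref{l:geo}(i) gives $\operatorname{dist}(\eps,\Tp)\ge c\|\eps\|$. Taylor's formula and (b) complete the proof.
\end{proof}

\subsection{Equations of motion}

Following \cite{HL,HPZ}, we decompose
\begin{equation}\label{dec}
w=p+\eps,\qquad \omega(\eps,\Tp)=0 .
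\end{equation}
By Lemma~\ref{l:geo} and the implicit function theorem, the decomposition continues in time as long as $p$ is admissible and $\|\eps\|\le\Omega^{1/2}$.

At $t=0$ we have $w=e^{-i\gamma x^2}A$, and $\gamma x^2=\gamma q_0^2+2\gamma q_0(x-q_0)+\gamma(x-q_0)^2$. By \eqref{hyp} and \eqref{exp}, $w(0)$ lies within $O(\gamma)$ in $H^1$ of the profile with $Y=q_0$ and $v=v_0-2\gamma q_0$. Consequently
\begin{equation}\label{init}
\|\eps(0)\|_{H^1}=O(\gamma),\qquad Y(0)=q_0+\tO(\gamma),\qquad v(0)=v_0-2\gamma q_0+O(\gamma).
\end{equation}

\begin{proposition}\label{p:red}
Consider an initial time interval on which $p$ is admissible and $\|\eps\|\le\Omega^{1/2}$. On it, $\|\eps\|\le C\Omega$, $\eta=1+O(\Omega^2)$ and
\begin{equation}\label{gh}
g_\tau=h+\tO(\Omega^2)(1+|g|),\qquad h_\tau=\left(D-\Omega^2Y+O(\Omega^2)\right)g+\tO(\Omega^2).
\end{equation}
Whenever $Y\ge Y_0$,
\begin{equation}\label{Yv}
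Y_\tau=v+\tO(\Omega^2),\qquad v_\tau=-4\sigma e^{-2Y}-\Omega^2Y+O(\Omega^2).
\end{equation}
Finally, with $b=D/\Omega^2$, there is a $C^1$ function $\mathcal H$ such that
\begin{equation}\label{H}
\mathcal H=\tfrac12(b+Y^2)+O(1),\qquad \mathcal H_\theta=-2b+O(1+Y).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the $L^2$ bound.} The unperturbed flow conserves $\N$, so $\N_\tau=\langle\nabla\N(w),-iWw\rangle$. By Lemma~\ref{l:spec}(b),
\[
\nabla\N(w)=2\eps-\bigl(\nabla\widehat M(w)-\nabla\widehat M(p)\bigr).
\]
Since $\langle\eps,iW\eps\rangle=0$, Lemma~\ref{l:spec}(a) shows that $-iW\eps$ contributes $\tO(\Omega^2\|\eps\|^2)$.

By Lemma~\ref{l:geo}(ii), $-iWp$ is a tangent vector of size $\tO(\Omega^2)$ plus $O(\Omega^2)$. The Hessian $\N''(p)$ annihilates $\Tp$, because $\nabla\N$ vanishes on the whole family. The tangent part therefore also contributes $\tO(\Omega^2\|\eps\|^2)$. Hence
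\[
|\N_\tau|\le C\Omega^2\|\eps\|\le C\Omega^2\N^{1/2}.
\]
As $\int\Omega^2d\tau\le\Omega/2$, we obtain $\|\eps\|\le C\Omega$. From $\langle p,\eps\rangle=0$ and $M=4$ we get $\eta=1-\|\eps\|^2/4$.

\emph{Step 2: the $H^1$ bound.} We have $\langle\nabla E(p),\eps\rangle=2\omega(X(p),\eps)=0$. The Gagliardo--Nirenberg inequality then gives $E(w)\ge E(p)+\frac14\|\eps_y\|^2-C\Omega^2$. So $\mathcal E=E(w)+\frac23+\frac12\Omega^2V(w)$ satisfies
\[
\mathcal E\ge\tfrac14\|\eps_y\|^2+\tfrac12\Omega^2V(w)-\tO(\Omega^2).
\]
By \eqref{laws}, $(\mathcal E/\Omega^2)_\theta\le\tO(1)$. Since $\mathcal E(0)=\tO(\gamma^2)$ and $\theta\le L$, it follows that $\|\eps\|_{H^1}=\tO(\Omega)$.

\emph{Step 3: the parameters.} Let $r=p_\tau-X(p)\in\Tp$. Differentiate $\omega(\eps,\partial_jp)=0$ in time, for each coordinate derivative $\partial_j$. The terms linear in $\eps$ that come from $X$ cancel. Indeed, the family is invariant under $X$, and $\omega(X'\eps,f)+\omega(\eps,X'f)=0$. The nonlinear terms are $O(|\eps|^2)$ pointwise by Step 2. We obtain
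\[
\omega(r,e_j)=\tfrac14\Omega^2\,dV(e_j)+O(\Omega^2)+\tO(\Omega\|r\|).
\]
Hence $r=\tO(\Omega^2)$, and the last term is negligible.

Write $r^\eta,r^v,\dots$ for the components of $r$. The equation for $j=1$ gives $r^\eta=O(\Omega^2)$. For $Y\ge Y_0$ we have $\omega(ip,e_2)=0$. The equation for $j=2$ and Lemma~\ref{l:geo}(iii) then give
\[
(-2+O(\rho))\,r^v=2\Omega^2Y+O(\Omega^2).
\]
Since $\rho Y$ is bounded, $r^v=-\Omega^2Y+O(\Omega^2)$. Together with \eqref{free}, this proves \eqref{Yv}. For $Y\ge Y_0$, \eqref{gh} follows from $|g|=e^Y/2$, $h=vg$ and $|h|\le1+\sqrt{|D|}\,|g|$. For $Y\le Y_0$ it follows directly from $r=\tO(\Omega^2)$.

\emph{Step 4: the energy.} Lemma~\ref{l:spec}(b) and \eqref{dec} give
\[
\widehat E(w)=E(p)+O(\Omega^2)=2D-\tfrac23+O(\Omega^2).
\]
The functional $\widehat E$ is invariant under the unperturbed flow and under phase rotations. By Lemmas~\ref{l:geo}(i) and \ref{l:spec},
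\[
\widehat E_\tau=\tfrac12\Omega^2\bigl\langle\nabla\widehat E(w),-i(y^2-Y^2)w\bigr\rangle=-\tfrac12\Omega^2\,dV(X(p))+O\bigl(\Omega^3(1+Y)\bigr).
\]
Also $V(p)_\tau=dV(X(p))+\tO(\Omega^2)$. Therefore $\mathcal H=(\widehat E(w)+\frac23)/(4\Omega^2)+V(p)/8$ satisfies \eqref{H}.
\end{proof}

\section{Symmetric and antisymmetric collisions}

The trap balances the interaction at the distance $F=F(t)$ defined by $Fe^{2F}=4/\Omega^2$. For $t\le t_\delta$ it is comparable to $L$, and
\begin{equation}\label{F}
F=L-4\gamma t-\tfrac12\log(L-4\gamma t)+O\!\left(\frac{\log L}{L}\right),\qquad F_\theta=-2+O(1/L).
\end{equation}
Put $z=Y-F$ and $u=v/\Omega$. For $Y\ge Y_0$, equations \eqref{Yv} become
\begin{equation}\label{zu}
z_\theta=u+2+O(1/L),\qquad u_\theta=-2u-F-z-\sigma Fe^{-2z}+O(1),\qquad b=u^2-\sigma Fe^{-2z}.
\end{equation}
By \eqref{init}, $u(0)=O(L)$ and $\frac12\log L-1\le z(0)\le CL$.

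In each case we shall prove that $Y\le CL$ and $|b|\le CL^2$ on any interval where Proposition~\ref{p:red} applies. These bounds and the proposition strictly improve all its hypotheses, so the interval extends to $t_\delta$. Theorem~\ref{t:main} then follows from \eqref{lens}, since replacing $\eta$ by $1$ costs only $\tO(\Omega^2)$.

\subsection{Symmetric case}

For $\alpha\in\mathbb R$ let $h_\alpha(f)=\sqrt{1+2f^2(\alpha-\log f)}$, and let $f_\alpha$ be its unique positive zero. Define
\begin{equation}\label{TJ}
T(\alpha)=\int_0^{f_\alpha}\frac{df}{h_\alpha},\qquad J(\alpha)=\int_0^{f_\alpha}\frac{2\alpha-1-2\log f}{h_\alpha}\,df .
\end{equation}
The second integrand equals $h_\alpha'/f$. Integrating by parts,
\[
J(\alpha)=\lim_{a\to0}\left(\int_a^{f_\alpha}\frac{h_\alpha}{f^2}\,df-\frac{h_\alpha(a)}a\right).
\]
Thus $J$ is a renormalized action. Since $\partial_\alpha h_\alpha=f^2/h_\alpha$, we find $J'=T>0$. We also have $h_\alpha^2\le1+e^{2\alpha-1}$ and $f_\alpha\ge e^\alpha$, while $f_\alpha\ge(2|\alpha|)^{-1/2}$ for $\alpha\le-1$. Hence $T\ge c(1+|\alpha|)^{-1/2}$, and $J$ increases from $-\infty$ to $+\infty$. Let $\alpha_*$ be its only zero, and set $T_*=T(\alpha_*)$ and $f_*=f_{\alpha_*}$.

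\begin{theorem}\label{t:even}
Let $\sigma=1$. The impulses collide repeatedly throughout $C\gamma^{-1}\log L\le t\le t_\delta$. Consecutive collision times in this range satisfy
\[
t_{n+1}-t_n=\frac{T_*+o(1)}{\gamma\sqrt{F(t_n)}},\qquad \max_{t_n\le t\le t_{n+1}}e^{-2\gamma t}q(t)=F(t_n)+\log f_*+o(1).
\]
\end{theorem}

\begin{proof}
Put
\[
G=\tfrac12(b+Y^2-F^2)=\tfrac12b+Fz+\tfrac12z^2,\qquad \alpha=G/F,\qquad \widehat G=\mathcal H-\tfrac12F^2 .
\]
By \eqref{H},
\begin{equation}\label{Ghat}
\widehat G=G+O(1),\qquad \widehat G_\theta=-2b+O(L+|z|).
\end{equation}

\emph{Step 1: decay of large oscillations.} Consider the Lipschitz function $\Psi=\widehat G+\frac12\max\{z,0\}\,u$. For $z>0$, equations \eqref{zu} and \eqref{Ghat} give
\[
\Psi_\theta\le-\tfrac32u^2-zu-\tfrac12z^2-\tfrac12Fz+C(L+z+|u|)\le-c\Psi+CL .
\]
For $-F\le z\le0$ we have $b\ge2G$, so $\Psi_\theta\le-4\Psi+CL$. Moreover, $|zu|\le G+F/2$ when $z>0$, so $G\le2\Psi+CL$ when $z>0$. As $\Psi(0)\le CL^2$, we conclude that
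\begin{equation}\label{up}
\alpha\le C+CLe^{-c\theta}.
\end{equation}
In particular, $Y\le CL$ and $b\le CL^2$.

\emph{Step 2: one cycle.} Suppose that $\alpha_0=\alpha(\theta_0)$ lies in a fixed compact interval. We introduce
\[
s=\sqrt{F(\theta_0)}\,(\theta-\theta_0),\qquad f=\Omega\sqrt F\,g ,
\]
and consider a bounded range of $s$. We have $z=\log|f|$ if $Y>0$. If $Y=0$, then $z=-F$ and $|f|\le e^{-F}$. In both cases $|z|\le\bigl|\log|f|\bigr|$. The constraint in \eqref{U} reads
\[
h^2=1+f^2b/F,\qquad b/F=2\alpha-2z-z^2/F .
\]
As long as $\alpha$ stays bounded, so do $f$ and $h$, and \eqref{gh} gives
\begin{equation}\label{fast}
f_s=h+o(1),\qquad h_s=f\,(2\alpha-1-2\log|f|)+o(1).
\end{equation}
Near $f=0$ we have $|f_s|\ge\frac12$, so $\log|f|$ is uniformly integrable in $s$. Then \eqref{Ghat} yields $\alpha-\alpha_0=O(L^{-1/2})$, and $\alpha$ does stay bounded.

By the Arzel\`a--Ascoli theorem, $(f,h)$ is uniformly $o(1)$-close to a solution $(f^0,h^0)$ of \eqref{fast} with no error terms, with $\alpha=\alpha_0$, on the curve $|h|=h_{\alpha_0}(|f|)$. This closed curve contains no equilibrium. The motion along it is unique, because the field is Lipschitz for $f\neq0$ and $f_s=\pm h_{\alpha_0}(|f|)\ne0$ near $f=0$. Thus $|f^0|$ has period $2T(\alpha_0)$ and maximum $f_{\alpha_0}$, and $f^0$ has one simple zero in each such period.

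\emph{Step 3: the drift.} Fix a small $a>0$. Where $|f|\ge a$, we have $|u|\le C_a\sqrt L$. Differentiating $b=u^2-4\Omega^{-2}e^{-2Y}$ there with the help of \eqref{Yv} gives
\[
G_\theta=2F-2b+O(C_a\sqrt L).
\]
The set $|f|\le a$ consists of boundedly many intervals, each of $\theta$-length $O(aL^{-1/2})$. On these we use \eqref{Ghat}. Altogether, the increment of $G$ is
\[
\int(2F-2b)\,d\theta+O(C_a+a\sqrt L).
\]
Divide by $\sqrt F$, let $\gamma\to0$, and then let $a\to0$. Over one period, the increment $\Delta\alpha$ satisfies
\begin{equation}\label{drift}
\sqrt F\,\Delta\alpha=\int_0^{2T(\alpha_0)}\left(2-4\alpha_0+4\log|f^0|\right)ds+o(1)=-4J(\alpha_0)+o(1).
\end{equation}

\emph{Step 4: convergence.} Initially $\alpha\ge\frac12\log L-C>\alpha_*$. Since $J<0$ below $\alpha_*$, Step 2 and \eqref{drift} prevent $\alpha$ from falling below $\alpha_*-1$. We have $b\ge2F\alpha$ for $z\le0$ and $b\ge-F$ for $z>0$. Hence $b\ge-CL$, which closes the continuity argument.

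By \eqref{up}, $\alpha$ stays in a fixed compact interval for $\theta\ge c^{-1}\log L$. Each period has $\theta$-length comparable to $F^{-1/2}$. Iterating \eqref{drift}, we see that $\alpha$ enters any given neighbourhood of $\alpha_*$ within a further bounded $\theta$-time, and remains there. Therefore $\alpha=\alpha_*+o(1)$ for $\theta\ge2c^{-1}\log L$. The theorem now follows from Step 2 and $\theta=2\gamma t$.
\end{proof}

Without loss, a pair at rest has collision period $\frac\pi2e^{q_0}$ to leading order. Loss replaces this by a shorter period that does not depend on $q_0$.

\subsection{Antisymmetric case}

\begin{theorem}\label{t:odd}
Let $\sigma=-1$. The impulses never merge, and $Y\ge F-\frac12\log L-C$ for $0\le t\le t_\delta$. For $C\gamma^{-1}\log L\le t\le t_\delta$,
\[
q(t)=e^{2\gamma t}\left(F(t)+O(L^{-1/2})\right).
\]
\end{theorem}

\begin{proof}
Here $Dg^2=1+h^2$, so admissible profiles have large $Y$ and \eqref{zu} always applies. Put $\tilde u=u+2$ and $B(z)=z+\frac12(e^{-2z}-1)$. Then
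\[
z_\theta=\tilde u+O(1/L),\qquad \tilde u_\theta=-2\tilde u-FB'(z)-z+O(1).
\]
The function $B$ is convex and nonnegative, with $zB'\ge B$ and $|B'|\le C(1+B)$. Let
\[
\Psi=\tfrac12\tilde u^2+\tfrac12z\tilde u+\tfrac12z^2+FB(z),
\]
which is comparable to $\tilde u^2+z^2+FB$. Differentiation gives
\[
\Psi_\theta\le-\tfrac32\tilde u^2-z\tilde u-\tfrac12z^2-\tfrac12FB+C(1+|\tilde u|+|z|+B)\le-c\Psi+C .
\]
Hence $\Psi\le C+CL^2e^{-c\theta}$. This yields $Y\le CL$, $e^{-2z}\le CL$ and $|b|\le CL^2$, and closes the continuity argument. For $\theta\ge2c^{-1}\log L$ we obtain $B(z)\le C/L$, so $z=O(L^{-1/2})$.
\end{proof}

Although the force between them is repulsive, the two impulses do not escape from each other. Their distance stays tied to their growing width $e^{2\gamma t}$.

\subsection{The first encounters and comparison with earlier formulas}

Given $\beta_0>1$ and $\beta_1\in\mathbb R$, let $\mathsf q(\theta)$ be the following continuous, piecewise linear function. It starts from $\beta_0$ with slope $\beta_1$. Whenever it meets the curve $e^\theta$, its slope changes by the rule
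\begin{equation}\label{refl}
\mathsf q'\longmapsto2e^\theta-\mathsf q' .
\end{equation}

\begin{theorem}\label{t:bill}
Suppose that $q_0/L\to\beta_0>1$ and $v_0/(2\gamma L)\to\beta_1$ as $\gamma\to0$. For both signs of $\sigma$,
\[
\max\{q/L,\,e^\theta\}\longrightarrow\mathsf q(\theta)
\]
uniformly on bounded intervals of $\theta$. The limit has infinitely many reflections, and they do not accumulate. For $\sigma=1$, a collision occurs near each of them.
\end{theorem}

\begin{proof}
In this proof, constants may also depend on $\beta_0$, $\beta_1$ and the interval. The function $Z=e^{-\theta}\mathsf q$ solves $Z''+2Z'+Z=0$ for $Z>1$ and is reflected elastically at $Z=1$. The quantity $Z'^2+Z^2-1$ is initially positive. Its derivative is $-4Z'^2$, so it decays no faster than $e^{-4\theta}$. On bounded intervals the impact speeds, and hence the flight times, are therefore bounded below. There are infinitely many impacts, because $e^\theta$ overtakes every straight line.

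Fix a small $a>0$. While $Y\ge(1+a)L$, the interaction term in \eqref{zu} is $o(1)$. By \eqref{Yv} and \eqref{init}, $(Y,u)/L$ then follows $(Z,Z')$ up to $o(1)$.

Suppose that the pair enters the layer $Y\le(1+a)L$ near an impact of speed $\nu>0$. At entry, $b=L^2(\nu^2+O(a)+o(1))$. By \eqref{H}, $\mathcal H_\theta=O(L^2)$. Hence $b\ge\nu^2L^2/2$ inside the layer, for a $\theta$-time that does not depend on $a$. We now use \eqref{gh} and $h^2-Dg^2=\sigma$.
\begin{itemize}
\item If $\sigma=1$, then $g$ is monotone and $|g_\theta|\ge c(\Omega^{-1}+L|g|)$. It passes through zero before the pair leaves the layer.
\item If $\sigma=-1$, then $h$ is monotone and $|h_\theta|\ge cL(1+|h|)$.
\end{itemize}
Inside the layer, $|g|\le\gamma^{-1-a}$ and $|h|\le CL\gamma^{-a}$. In both cases the layer is therefore left within a $\theta$-time $CL^{-1}\log(CL\gamma^{-a})=O(a)+o(1)$. By \eqref{H}, the pair leaves with $u=L(\nu+O(a)+o(1))$. Repeat this for the finitely many impacts, let $\gamma\to0$, and then let $a\to0$.
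\end{proof}

Consider, for example, a pair at rest with $q_0=\beta_0L$. To leading order, its first encounter occurs at $t=(\log\beta_0)/2\gamma$, and each impulse leaves with speed $4\gamma q_0$. The next encounter follows after a time $\kappa/2\gamma$, where $\kappa>0$ solves $e^\kappa=1+2\kappa$.

For the same data, the symmetric and antisymmetric formulas of \cite[Section 4]{PAM} read
\[
q=q_0+\tfrac12e^{\theta}\log\cos^2\chi,\qquad q=q_0+\tfrac12e^{\theta}\log\cosh^2\chi,\qquad \chi=O(e^{-q_0}/\gamma).
\]
Since $\chi\to0$, they predict no motion on bounded intervals of $\theta$. Theorem~\ref{t:bill} shows instead that $q$ changes by an amount of order $L$, so these formulas fail in this regime. Their derivation discards the term containing $q$ times the rate of change of the amplitude. That term has size $\gamma L$, and it is what drives the encounters.

\section{Conclusions}

We have described even and odd pairs of impulses of the damped NLSE up to $t_\delta$, with relative error $O(\gamma e^{4\gamma t})$. The description includes every complete collision in that interval. Loss makes the impulses widen until they meet, and each encounter acts as a reflection from an expanding wall. The pair then approaches a state that depends only on $\gamma$ and on the relative phase. This state is the configuration \eqref{F} for out-of-phase impulses, and the cycle of zero renormalized action for in-phase impulses.

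The proofs use exact parity and do not treat gain, general relative phases or unequal impulses. The passage from the Heimburg--Jackson equation to \eqref{nls} also remains formal. The biological reading of our results depends on that approximation.

\end{document}
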